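\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}

\numberwithin{equation}{section}

\newtheorem{theorema}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\inv}{^{-1}}
\newcommand{\red}{/\!/}
\newcommand{\dist}{\operatorname{dist}}
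\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title[The number of relative periodic orbits]{The sharp number of relative periodic orbits near a relative equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that near a nondegenerate minimum of a reduced Hamiltonian every energy level carries at least $n$ periodic orbits, where $2n$ is the dimension of the reduced space. The reduced space may have arbitrary singularities, and the bound is sharp. When the stabilizer of the momentum is compact, the same estimate holds for nearby momenta, away from finitely many walls on which it can fail.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Weinstein's theorem \cite{W1} (see also \cite{Ms,W2}) provides $n$ periodic orbits on each energy level near a nondegenerate minimum of a Hamiltonian with $n$ degrees of freedom. The purpose of this paper is to show that the theorem, including the number $n$, remains true on singular symplectic quotients.

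Let a Lie group $G$ act properly on a symplectic manifold $(M,\omega)$ with an equivariant moment map $\Phi:M\to\fg^*$, and let $h\in C^\infty(M)^G$. As in \cite{GL}, we call $(M,\omega,\Phi,h)$ a {\bf symmetric Hamiltonian system}. Our main result is the following; the terminology is recalled after the statement.

\begin{theorema}\label{main}
Let $x$ be a relative equilibrium of a symmetric Hamiltonian system, with momentum $\mu=\Phi(x)$, stabilizer $K$ and symplectic slice $V$. Assume that $x$ is a nondegenerate minimum. Let $2n=\dim V\red_0K$ be the dimension of $M\red_\mu G$ near $[x]$. Then for all sufficiently small $E>0$ the set
\[
\{h=h(x)+E\}\cap\Phi\inv(\mu)
\]
contains at least $n$ distinct relative periodic orbits of $h$.

More precisely, if $v\neq0$ represents a point of a stratum of dimension $2d$ in $V\red_0K$, then this set contains at least $d$ distinct relative periodic orbits whose stabilizers contain a conjugate of $K_v$. All these orbits tend to $[x]$ in $M/G$ as $E\to0$.
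\end{theorema}

Under a stronger hypothesis on the Hessian, Ginzburg and Lerman \cite{GL} proved that there is one such orbit, and noted that their argument gives two unless a certain minimal stratum is a circle.

Here are the definitions. The quotient $M\red_\mu G=\Phi\inv(\mu)/G_\mu$ is stratified by symplectic manifolds \cite{SL,BL}, and its dimension is the largest dimension of a stratum. A point is a {\bf relative equilibrium} if its image in $M/G$ is fixed by the flow induced by $h$. A trajectory is a {\bf relative periodic orbit} (r.p.o.) if its image in $M/G$ is periodic and not constant. Two r.p.o.'s are {\bf distinct} if their images are different subsets of $M/G$. In particular, iterates and translates of one orbit are counted once.

A relative equilibrium $x$ has a velocity $\xi\in\fg_\mu$, that is, a vector with $d(h-\langle\Phi,\xi\rangle)(x)=0$. It is unique modulo $\fk$. The {\bf symplectic slice} $V=\ker d\Phi_x/T_x(G_\mu\cdot x)$ is a symplectic representation of $K=G_x$, with a quadratic moment map $\Phi_V:V\to\fk^*$. One half of the Hessian of $h-\langle\Phi,\xi\rangle$ at $x$ induces a quadratic form $q$ on $V$. Another choice of $\xi$ changes $q$ by a component of $\Phi_V$, so the restriction of $q$ to the cone $\Phi_V\inv(0)$ is intrinsic. We call $x$ a {\bf nondegenerate minimum} if
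\begin{equation}\label{min}
q(v)>0\quad\text{for all } v\in\Phi_V\inv(0)\smallsetminus\{0\}.
\end{equation}
The hypothesis of \cite{GL} is that $q$ is positive definite on all of $V$ for some $\xi$. This is strictly more restrictive (Example~\ref{ex-weak}). Finally, for any $y\in M$ we write $2n(y)$ for the dimension of the stratum of $M\red_{\Phi(y)}G$ through $[y]$. It equals the dimension of the $G_y$-fixed part of the symplectic slice at $y$.

If the action is free at $x$, Theorem~\ref{main} is Weinstein's theorem on the quotient. The singular case was taken up by Lerman and Tokieda \cite{LT}, who found r.p.o.'s when $G_\mu$ is a torus. Lerman's preprint \cite{Le} states a lower bound by the Lusternik--Schnirelmann category of the union of the \emph{closed} strata of the symplectic link of $[x]$. Both \cite{Le} and \cite{GL} apply perturbation theory on a compact stratum of the energy level, so the dimension of the open stratum does not enter their estimates. Ortega \cite{Or} obtained dimensional estimates for r.p.o.'s with prescribed energy, momentum and isotropy, under genericity conditions on the higher order terms of $h$. Theorem~\ref{main} needs no such conditions, and its bound is attained (Example~\ref{ex-sharp}).

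One would also like to know what happens at momenta close to $\mu$. Suppose that $G_\mu$ is compact. Choose invariant splittings of $\fg$ and of $\fg_\mu=\fk\oplus\fm$, and use them to regard $\fk^*,\fm^*\subset\fg_\mu^*\subset\fg^*$. Every momentum near $\mu$ is conjugate to one of the form $\mu+\nu$ with $\nu\in\fg_\mu^*$. Let $\zeta$ be the velocity of $x$ that lies in $\fm$, and let $q$ be the corresponding form; both are $K$-invariant. The {\bf linearized system} at $x$ is
\begin{equation}\label{model}
\begin{gathered}
Y=(T^*G_\mu\times V)\red_0K=G_\mu\times_K(\fm^*\times V),\\
\Phi_Y[g,\eta,v]=g\cdot(\eta+\Phi_V(v)),\qquad h_0[g,\eta,v]=\langle\eta,\zeta\rangle+q(v).
\end{gathered}
\end{equation}
Let $\cD\subset\R\times\fg_\mu^*$ be the set of values of $(h_0,\Phi_Y)$ at the relative equilibria of $h_0$.

\begin{theorema}\label{nearby}
Let $x$ be a nondegenerate minimum, and assume that $G_\mu$ is compact. Let $\ft$ be the Lie algebra of a maximal torus of $G_\mu$.
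\begin{enumerate}
\item The set $\cD$ is a closed invariant cone. Its intersection with $\R\times\ft^*$ lies in finitely many hyperplanes of the form $\{(E,\nu)\mid E=\langle\nu,\xi\rangle\}$, $\xi\in\ft$.
\item Let $\cC\subset\R\times\fg_\mu^*$ be a closed cone with $\cC\cap\cD=\{0\}$. If $y$ is sufficiently close to $x$ and
\[
(h(y)-h(x),\ \Phi(y)-\mu)\in\cC\smallsetminus\{0\},
\]
then the level of $(h,\Phi)$ through $y$ contains at least $n(y)$ distinct r.p.o.'s whose stabilizers contain a conjugate of $G_y$. They tend to $[x]$ in $M/G$ as $y\to x$.
\end{enumerate}
\end{theorema}

For instance, one may take $\cC=\{E\geq C|\nu|\}$ with $C$ large. Choosing $y$ in an open stratum gives one half of the dimension of the reduced space at $\mu+\nu$ (see Remark~\ref{open}). The set $\cD$ has to be excluded: over it there may be no r.p.o.'s at all (Example~\ref{ex-wall}).

Theorem~\ref{main} will follow from Theorem~\ref{nearby} applied to the slice. In turn, a rescaling reduces Theorem~\ref{nearby} to a statement about perturbations of torus flows.

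\begin{theorema}\label{pert}
Let $G$ be a compact Lie group and $\TT$ a torus, and let $G\times\TT$ act on a symplectic manifold $(Y,\omega)$ with an equivariant moment map. Denote by $\Phi$ the moment map of $G$, and let $h_0$ be a component of the moment map of $\TT$. Let $Y_0\subset Y$ be a compact $G\times\TT$-invariant set containing no $G$-relative equilibria of $h_0$. Let $\cC\subset\R\times\fg^*$ be a compact invariant set disjoint from $(h_0,\Phi)(\partial Y_0)$.

Then every $G$-invariant function $h$ that is sufficiently $C^\infty$-close to $h_0$ on a fixed compact neighborhood of $Y_0$ has the following property. For every $y_0\in Y_0$ with $(h,\Phi)(y_0)\in\cC$, the level of $(h,\Phi)|_{Y_0}$ through $y_0$ contains at least $n(y_0)$ distinct r.p.o.'s of $h$ whose stabilizers contain a conjugate of $G_{y_0}$.
\end{theorema}

The proof of Theorem~\ref{pert} takes place on $Y$ and not on the strata of its quotients. We approximate the flow of $h_0$ by a single periodic flow, a device familiar from Lochak's work \cite{Lo} on Nekhoroshev estimates. We then reduce the action functional to finite dimensions in the manner of Moser and Weinstein \cite{Ms,W2}. The momentum is fixed by a Lagrange multiplier $\xi\in\fg$, as in \cite{FW,CGS}. The difficulty is that the reduction works only for small $\xi$, whereas on a singular level the multipliers are not bounded. Lemmas~\ref{mult} and~\ref{retract} overcome this, uniformly in the momentum. The count comes from Lemma~\ref{power}, an analogue in equivariant cohomology of Sjamaar's theorem \cite{Sj} that the powers of the reduced symplectic class do not vanish.

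\subsection*{A note on notation}
Lie algebras are denoted by the corresponding fraktur letters, stabilizers by subscripts, and fixed point sets by superscripts. Our signs are $\iota(X_f)\omega=df$ and $\xi_Y=X_{\langle\Phi,\xi\rangle}$. The Lie algebra of a compact group carries an invariant inner product and is identified with its dual. Equivariant cohomology is the Alexander--Spanier cohomology of the Borel construction, with real coefficients.

\section{Reducing to a torus flow: Theorem~\ref{pert} implies Theorems~\ref{main} and~\ref{nearby}}

\subsection{Facts about relative equilibria}\label{facts}
We use three standard results.

(a) \emph{Cross-sections} (\cite[Section 2.3]{GLS}; see also \cite{LT}). Suppose that $G_\mu$ is compact. Near $x$, the set $M'=\Phi\inv(\mu+\fg_\mu^*)$ is a symplectic $G_\mu$-manifold with moment map $\Phi-\mu$. The flow of $h$ restricts to the flow of $h|_{M'}$. The map $G\times_{G_\mu}M'\to M$ is an open embedding near the orbit of $x$, and stabilizers and symplectic slices in $M'$ agree with those in $M$.

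(b) \emph{The Marle--Guillemin--Sternberg normal form} (see \cite{SL,BL}). A neighborhood of $G_\mu\cdot x$ in $M'$ is isomorphic, as a Hamiltonian $G_\mu$-manifold, to a neighborhood of the zero section in the model~\eqref{model}, with $x=[1,0,0]$.

(c) \emph{Reduction to the slice} (\cite{BL}, \cite[Section 2]{GL}). For any proper action there is a $K$-equivariant symplectic embedding $\sigma$ of a neighborhood of $0\in V$ into a slice at $x$, with $\sigma(0)=x$ and $\Phi\circ\sigma=\mu+\Phi_V$. It identifies a neighborhood of $[0]$ in $V\red_0K$ with a neighborhood of $[x]$ in $M\red_\mu G$, and the reduced flow of $\sigma^*h$ with that of $h$. The function $\sigma^*h$ is critical at $0$, and its quadratic part agrees with $q$ on $\Phi_V\inv(0)$.

We also note a consequence of the slice theorem. The vector $X_h(y)$ is fixed by $G_y$, and therefore
\begin{equation}\label{notre}
\begin{gathered}
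y\text{ is not a relative equilibrium of $h$ if and only if}\\
dg(X_h)(y)\neq0\text{ for some invariant function }g.
\end{gathered}
\end{equation}
In particular, the relative equilibria form a closed set.

\subsection{The linearized system}
By (a) and (b), in proving Theorem~\ref{nearby} we may assume that $G=G_\mu$, $\mu=0$, $M=Y$, $\Phi=\Phi_Y$ and $h(x)=0$, with $h$ defined near the zero section. For $s>0$ put
\[
m_s[g,\eta,v]=[g,s\eta,\sqrt s\,v],\qquad \|[g,\eta,v]\|=|\eta|+|v|^2 .
\]
Then $m_s^*\omega=s\omega$, $\Phi\circ m_s=s\Phi$ and $h_0\circ m_s=sh_0$.

\begin{lemma}\label{linear}
There is $c>0$ with $|(h_0,\Phi)(y)|\geq c\|y\|$ for all $y\in Y$. Moreover, $h_0$ is a component of the moment map of a torus action that commutes with $G$ and with $m_s$.
\end{lemma}

\begin{proof}
We have $|\Phi|^2=|\eta|^2+|\Phi_V(v)|^2$. By \eqref{min}, the map $(h_0,\Phi)$ vanishes only on the zero section, and the estimate follows by homogeneity.

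For the same reason $(q,\Phi_V)$ is proper on $V$. This map is conserved by the linear flow $e^{tA}$ of $q$, so all orbits of that flow are bounded. Hence the closure $\TT$ of $\{(\exp t\zeta,e^{tA})\}$ in $G\times\operatorname{Sp}(V)$ is a torus. Let it act on $T^*G\times V$ by right translations on the first factor and linearly on the second. This action is Hamiltonian. It commutes with $G\times K$, because $\zeta$ and $q$ are $K$-invariant, and so it descends to $Y$. The generator $(\zeta,A)$ has Hamiltonian $h_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nearby}]
(1) The set $\cD$ is an invariant cone, and it is closed since $(h_0,\Phi)$ is proper. Let $y$ be a relative equilibrium of $h_0$ with $\Phi(y)=\nu\in\ft^*$. Its velocity commutes with $\nu$. After moving $y$ by an element of $G_\nu$, we may assume that the velocity is in $\ft$.

Thus the isotropy algebra of $y$ for the action of $T\times\TT$ contains a vector whose Hamiltonian is $h_0-\langle\Phi,\xi\rangle$, with $\xi\in\ft$. This action has finitely many isotropy algebras, because it commutes with $m_s$. So $\xi$ can be taken from a fixed finite set. The function $h_0-\langle\Phi,\xi\rangle$ is homogeneous and is critical at $y$, hence it vanishes at $y$ by Euler's identity. That is, $h_0(y)=\langle\nu,\xi\rangle$.

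(2) We may assume that $\cC$ is invariant. Let $\cC_1$ be its intersection with the unit sphere. Choose a compact invariant neighborhood $\cC_1'$ of $\cC_1$ disjoint from $\cD$, and set $Y_0=(h_0,\Phi)\inv(\cC_1')$. Theorem~\ref{pert} applies to $Y_0$ and $\cC_1$.

By Taylor's formula, $h-h_0=O(\|y\|^{3/2})$, and $h_s:=s\inv h\circ m_s$ converges to $h_0$ in $C^\infty$ on compact sets as $s\to0$. The map $m_s$ takes trajectories of $h_s$ to trajectories of $h$.

Given $y$ as in the statement, let $s=|(h,\Phi)(y)|$ and $y_0=m_s\inv(y)$. By Lemma~\ref{linear}, $s$ is comparable to $\|y\|$ when $y$ is near $x$. We have $(h_s,\Phi)(y_0)\in\cC_1$ and $h_0(y_0)=h_s(y_0)+O(\sqrt s)$. Therefore $y_0\in Y_0$ for small $s$. Theorem~\ref{pert} gives $n(y_0)=n(y)$ r.p.o.'s of $h_s$ in $Y_0$, and their images under $m_s$ are the required orbits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
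By (c) we may assume that $M=V$, $G=K$, $x=0$ and $h(0)=0$. By part (1) of Theorem~\ref{nearby}, the ray $\cC=[0,\infty)\times\{0\}$ meets $\cD$ only at $0$. Let $v\in\Phi_V\inv(0)\smallsetminus\{0\}$. By \eqref{min}, every small $E>0$ equals $h(tv)$ for some small $t>0$. Apply part (2) to $y=tv$, which has the same stabilizer as $v$ and lies in the same stratum. There are finitely many strata, so the smallness of $E$ does not depend on $v$. If $n>0$, a stratum of maximal dimension gives $n$ orbits.
\end{proof}

\section{Three lemmas on actions of compact groups}

Let $G$, $Y$ and $Y_0$ be as in Theorem~\ref{pert}, and fix a maximal torus $T\subset G$. Norms of functions are taken over a fixed compact neighborhood of $Y_0$.

\subsection{Lagrange multipliers}
The first lemma says that the multiplier of a small invariant function is small modulo the isotropy algebra. This holds even though $d\Phi$ has no uniformly bounded right inverse near the singular points.

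\begin{lemma}\label{mult}
For every $\delta>0$ there is $\epsilon>0$ with the following property. Suppose that $f$ is $T$-invariant, $\|f\|_{C^2}<\epsilon$, $\xi\in\ft$, and $\langle\Phi,\xi\rangle+f$ is critical at $y\in Y_0$. Then $\dist(\xi,\ft_y)<\delta$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $(f_i,\xi_i,y_i)$ with $f_i\to0$ in $C^2$. Subtract from $\xi_i$ its projection to $\ft_{y_i}$, and then divide $\xi_i$ and $f_i$ by $|\xi_i|\geq\delta$. We may thus assume that $\xi_i\perp\ft_{y_i}$, $|\xi_i|=1$, $\xi_i\to\xi_*$ and $y_i\to y_*$. The vector fields $W_i=(\xi_i)_Y+X_{f_i}$ are $T$-invariant, vanish at $y_i$, and converge in $C^1$ to $(\xi_*)_Y$. In particular $\xi_*\in\ft_{y_*}$.

Linearize the action of the closure of $\exp(\R\xi_*)$ near $y_*$. This gives coordinates $(y',y'')$ in which the fixed point set is $\{y''=0\}$ and $(\xi_*)_Y=(0,By'')$, with $B$ invertible. By invariance, the second component $W_i''$ vanishes on $\{y''=0\}$. Hence
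\[
|W_i''(y',y'')-By''|\leq o(1)\,|y''| .
\]
It follows that $y_i''=0$ for large $i$, so $\xi_*\in\ft_{y_i}$. Then $\langle\xi_i,\xi_*\rangle=0$, which contradicts $\xi_i\to\xi_*$.
\end{proof}

The next lemma lets us cut off the multiplier without changing it modulo the isotropy algebra.

\begin{lemma}\label{retract}
Let $\cF$ be a finite set of linear subspaces of $\ft$, and let $\delta_0>0$. There exist $\delta>0$ and a smooth $G$-equivariant map $\rho:\fg\to\fg$ with $|\rho|<\delta_0$ such that
\begin{equation}\label{rho}
\xi-\rho(\xi)\in\fa\quad\text{whenever}\quad \fa\in\cF,\ \ [\xi,\fa]=0,\ \ \dist(\xi,\fa)<\delta .
\end{equation}
\end{lemma}

\begin{proof}
It suffices to arrange \eqref{rho} for $\xi\in\ft$, because an element commuting with $\fa$ is conjugate into $\ft$ by the centralizer of $\fa$. Enlarge $\cF$ so that it contains $\ft$ and all root hyperplanes and is invariant under the normalizer $N(T)$. There is $C\geq1$ such that
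\[
\dist\Big(\xi,\bigcap_{\fa\in\cF'}\fa\Big)\leq C\max_{\fa\in\cF'}\dist(\xi,\fa)
\]
for all $\xi\in\ft$ and all nonempty $\cF'\subset\cF$. Put $\delta=\delta_0/2C$.

Fix $\xi_*\in\ft$. Let $\fa_*$ be the intersection of all $\fa\in\cF$ with $\dist(\xi_*,\fa)\leq\delta$. Every root that vanishes at $\xi_*$ vanishes on $\fa_*$, so $\fa_*$ is central in $\fg_{\xi_*}$. The group $G_{\xi_*}$ is generated by its identity component and its intersection with $N(T)$, so it preserves $\fa_*$.

Let $B$ be a small ball about $\xi_*$ in $\fg_{\xi_*}$; it is a slice for the adjoint action. The map $\xi\mapsto\xi-\operatorname{pr}_{\fa_*}\xi$ on $B$ is $G_{\xi_*}$-equivariant, and therefore extends equivariantly to the open set $G\cdot B$. If $B$ is small, this map has norm less than $\delta_0$, and every $\fa\in\cF$ at distance less than $\delta$ from a point of $B$ contains $\fa_*$. Hence \eqref{rho} holds on $B\cap\ft$, and by equivariance on $(G\cdot B)\cap\ft=N(T)\cdot(B\cap\ft)$.

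Both requirements on $\rho(\xi)$ are convex. An invariant partition of unity now gives $\rho$.
\end{proof}

\subsection{Powers of the equivariant symplectic class}
The integral in the following proof is of the kind used in nonabelian localization \cite{Wi,JK}.

\begin{lemma}\label{power}
Let a compact connected group $L$ act on a symplectic manifold $(U,\Omega)$ of dimension $2N$, with an equivariant moment map $\Psi$. Assume that $\Psi$ is a proper map from $U$ to an open ball $B\subset\fl^*$ centered at $0$. Assume also that $\Psi\inv(0)$ contains a nonempty locally closed submanifold of codimension $k\leq N$ in $U$. Then the class $\varpi=[\Omega+\Psi]\in H^2_L(U)$ satisfies $\varpi^{N-k}\neq0$.
\end{lemma}

\begin{proof}
Let $m=N-k$; the case $m=0$ is trivial. We work in the Cartan model, with $d_X=d-\iota(X_U)$ and $\bar\Omega(X)=\Omega+\langle\Psi,X\rangle$. Suppose that $\bar\Omega(X)^m=d_X\beta(X)$, with $\beta$ polynomial in $X\in\fl$. This identity also holds for complex $X$.

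Choose $\chi\in C_c^\infty(B)$ with $\chi\geq0$ and $\chi(0)>0$, and write $\chi(p)=\int\hat\chi(X)e^{i\langle p,X\rangle}dX$. For $s\geq1$ consider the compactly supported form
\[
\alpha_s=\int\hat\chi(X)\,e^{s\bar\Omega(iX)}\,dX=\chi(s\Psi)\,e^{s\Omega}.
\]
Since $\bar\Omega$ is equivariantly closed,
\[
\partial_s^m\alpha_s=\int\hat\chi(X)\,d_{iX}\big(\beta(iX)e^{s\bar\Omega(iX)}\big)\,dX .
\]
Contractions do not contribute in degree $2N$. So in that degree the right side is the differential of $\int\hat\chi(X)\beta(iX)e^{s\bar\Omega(iX)}dX$. The latter form is a finite sum of smooth forms multiplied by derivatives of $\chi$ evaluated at $s\Psi$, and thus has compact support. By Stokes' theorem,
\[
I(s)=\int_U\alpha_s=s^N\int_U\chi(s\Psi)\,\frac{\Omega^N}{N!}
\]
is a polynomial in $s$ of degree less than $m$.

On the other hand, $\chi(s\Psi)\geq\chi(0)/2$ on a tube of radius $\mathrm{const}/s$ around a compact piece of the given submanifold. Hence $I(s)\geq\mathrm{const}\cdot s^{N-k}=\mathrm{const}\cdot s^m$ for large $s$, with a positive constant. This is a contradiction.
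\end{proof}

\section{Perturbations of torus flows: proof of Theorem~\ref{pert}}

Fix a $G\times\TT$-invariant metric on $Y$. We write $o(1)$ for a quantity that tends to zero as $h\to h_0$, uniformly in all the other variables, including $y_0$. The function $h$ is always assumed to be sufficiently close to $h_0$. The proof has six steps.

\subsection{A transverse vector field}\label{step1}
By \eqref{notre}, we can cover $Y_0$ by finitely many $G$-invariant open sets $U_a$ and find $G$-invariant functions $g_a$ with $dg_a(X_{h_0})>2$ on $U_a$. Let $\{\lambda_a\}$ be a subordinate invariant partition of unity near $Y_0$, and set $W=-\sum\lambda_aX_{g_a}$. This vector field is $G$-invariant, and
\begin{equation}\label{W}
d\Phi(W)=0,\qquad dh'(W)>1\ \text{ on }Y_0
\end{equation}
for every invariant function $h'$ that is $C^1$-close to $h_0$. In particular, such a function has no relative equilibria in $Y_0$.

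There is also $t_0>0$, independent of $h'$, such that any segment of duration at most $t_0$ of a trajectory of $h'$ in $Y_0$ lies in a single $U_a$. The function $g_a$ increases strictly along the segment. Consequently,
\begin{equation}\label{t0}
\text{every relative period of a trajectory of $h'$ in $Y_0$ exceeds }t_0 .
\end{equation}

\begin{remark}\label{open}
The flow of $W$ preserves the momentum and the stabilizers, and is transverse to the energy levels. The open strata are dense in a symplectic quotient \cite{SL}. So each level in Theorems~\ref{nearby} and~\ref{pert} meets an open stratum arbitrarily near any of its points.
\end{remark}

\subsection{Approximation by a periodic flow}
Let $a$ be the vector in the Lie algebra of $\TT$ with Hamiltonian $h_0$. By Dirichlet's approximation theorem, there are numbers $\tau_k\geq1$ and vectors $a_k$ in the integral lattice with $\tau_ka-a_k\to0$. Let $j_k$ be the component of the moment map along $a_k/\tau_k$. Its flow is $\tau_k$-periodic, and $\tau_k(h_0-j_k)\to0$ in $C^\infty$ on compact sets.

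As $h\to h_0$, let $k=k(h)$ tend to infinity so slowly that $\tau_k(h-h_0)\to0$. Dropping the index, we obtain a number $\tau\geq1$ and a component $j$ of the moment map of $\TT$, with $\tau$-periodic flow, such that
\[
\tau(h-j)\to0\quad\text{and}\quad j\to h_0\quad\text{in }C^\infty .
\]
Let $\psi_t$ be the time $\tau t$ map of the flow of $j$. This is an action of $S^1=\R/\mathbb{Z}$ by isometries, and it commutes with $G$.

The compact set $Y_0\cap(h_0,\Phi)\inv(\cC)$ lies in the interior of $Y_0$. Fix a $G\times\TT$-invariant function $\kappa:Y\to[0,1]$, supported in the interior of $Y_0$ and equal to $1$ on an invariant open neighborhood $Y_1$ of this set. Put
\[
r=\tau\kappa\,(h-j),\qquad \tilde h=j+r/\tau .
\]
Then $r\to0$ in $C^\infty$, and $\tilde h=h$ on $Y_1$. There is a constant $c_0>0$ such that
\begin{equation}\label{c0}
\dist\big((h',\Phi),\cC\big)\geq c_0\ \text{ on }Y_0\smallsetminus Y_1\quad\text{for }h'=j,\ h,\ \tilde h .
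\end{equation}

For $\xi\in\fg$ and $\sigma\in\R$ consider the time-dependent Hamiltonian
\[
\cH_t=\langle\Phi,\xi\rangle+\sigma j+(1+\sigma/\tau)\,r\circ\psi_t,\qquad t\in S^1 .
\]
A loop $w:S^1\to Y$ is a trajectory of $\cH_t$ if and only if the loop $\gamma(t)=\psi_t(w(t))$ satisfies $\dot\gamma=\xi_Y+(\tau+\sigma)X_{\tilde h}$. Denoting the flow of $\tilde h$ by $\varphi^t$, we then have
\begin{equation}\label{gamma}
\gamma(t)=\exp(t\xi)\cdot\varphi^{(\tau+\sigma)t}(z),\qquad z=w(0).
\end{equation}
So the trajectory of $\tilde h$ through $z$ closes up in $Y/G$ after time $\tau+\sigma$.

The group $G\times S^1$ acts on loops by $((g,s)\cdot w)(t)=g\cdot\psi_s(w(t+s))$. In terms of $\gamma$, this is translation by $g$ together with a shift of time. For a short loop $w$ define the action
\[
A(w)=\int_{D_w}\omega+\int_0^1\cH_t(w(t))\,dt ,
\]
where $D_w$ is a small disc bounded by $w$. Its differential is given by the covector field $d\cH_t-\iota(\dot w)\omega$ along $w$.

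\subsection{Reduction to finite dimensions}
We shall use a number $\delta_0>0$, independent of $h$. It is taken small enough for Proposition~\ref{LS} and for the following two conditions.
\begin{enumerate}
\item[(i)] If $|\xi|\leq\delta_0$, then every vector fixed by $\Ad(\exp\xi)$ commutes with $\xi$.
\item[(ii)] Suppose that $z\in Y_0$, that $|\xi_1|,|\xi_2|\leq\delta_0$, and that $\exp\xi_1$ and $\exp\xi_2$ normalize $G_z$. If $\exp\xi_1\cdot z=\exp\xi_2\cdot z$, then $\exp t\xi_1\cdot z=\exp t\xi_2\cdot z$ for all $t$.
\end{enumerate}
To see that (ii) can be arranged, note that for small $\delta_0$ both $\xi_i$ lie in the Lie algebra of the normalizer $N(G_z)$, and that the exponential map of $N(G_z)/G_z$ is injective near $0$. Only finitely many conjugacy classes of stabilizers occur in $Y_0$, so one $\delta_0$ serves for all $z$.

\begin{proposition}\label{LS}
For $y\in Y_0$ and $|\xi|,|\sigma|<\delta_0$ there is a loop $w=w(y,\xi,\sigma)$ in $Y_0$, depending smoothly and $G\times S^1$-equivariantly on $(y,\xi,\sigma)$, with the following properties. Put $S(y,\xi,\sigma)=A(w)$.
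\begin{enumerate}
\item The loop $w$ has length $o(1)$, and $y$ is its Riemannian center of mass.
\item We have $S=\langle\Phi(y),\xi\rangle+\sigma j(y)+f(y,\xi,\sigma)$, where $f$ is $G\times S^1$-invariant, $\|f\|_{C^2}=o(1)$, and $f=0$ for $y\notin\supp\kappa$.
\item $\partial_\xi S=\int_0^1\Phi(w(t))\,dt$ and $\partial_\sigma S=\int_0^1\tilde h(\psi_t w(t))\,dt$.
\item If $d_yS=0$, then $w$ is a trajectory of $\cH_t$.
\item If $\eta\in\fg$ and $\eta_Y$ vanishes along $w$, then $\langle\Phi(w(t))-\Phi(y),\eta\rangle=0$ for all $t$.
\end{enumerate}
\end{proposition}

\begin{proof}
We look for $w$ in the form $w(t)=\exp_yu(t)$, where $u\in C^1(S^1,T_yY)$ is small and has mean zero. Pulling back $d\cH_t-\iota(\dot w)\omega$ by $\exp_y$ gives a loop of covectors
\[
\cE(t)=d(\cH_t\circ\exp_y)_{u(t)}-\iota(\dot u(t))(\exp_y^*\omega)_{u(t)}\in T_y^*Y .
\]
We require that $\cE$ be constant, that is,
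\begin{equation}\label{aux}
\cE-\int_0^1\cE\,dt=0 .
\end{equation}
Regard $\cH$ as a parameter in the Banach space of continuous loops of $C^5$ functions on a compact neighborhood of $Y_0$. At $\cH=0$, $u=0$, the linearization of \eqref{aux} in $u$ is $u\mapsto-\iota(\dot u)\omega_y$. This is an isomorphism from $C^1$ loops of mean zero to $C^0$ loops of mean zero. By the implicit function theorem and the compactness of $Y_0$, for all small $\cH$ there is a unique small solution $u(y,\cH)$, and it is of class $C^3$ in $(y,\cH)$.

Our Hamiltonians are small in this space once $\delta_0$ and $r$ are small. No derivatives in $t$ are involved, so the size of $\tau$ plays no role. These Hamiltonians are smooth, so $u$ is smooth in $(y,\xi,\sigma)$. Equivariance follows from uniqueness.

If $\cH$ is independent of $t$ near $y$, then $u=0$ solves \eqref{aux} and $A(w)=\cH(y)$. This is the case when $y\notin\supp\kappa$, and also for all $y$ when $r$ is replaced by $0$. Since $r\to0$, both $u$ and $f$ tend to zero together with their first two derivatives in $(y,\xi,\sigma)$. This proves (2) and shows that $w$ lies in $Y_0$. It also proves (1), since $\int u\,dt=0$ characterizes the center of mass of a short loop \cite{Ka}.

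The derivatives of $u$ in $\xi$ and $\sigma$ have mean zero, so they are annihilated by the constant $\cE$. Hence only the explicit dependence of $\cH$ on $(\xi,\sigma)$ contributes to the derivatives of $S$. This gives (3), because $j\circ\psi_t=j$.

Next, $d_yS=\cE\circ Q$, where
\[
Q=\int_0^1\big((d\exp_y)_{u(t)}\big)\inv\,\partial_yw(t)\,dt
\]
is an endomorphism of $T_yY$ equal to $\mathrm{id}+o(1)$. So $d_yS=0$ forces $\cE=0$, which is (4).

Finally, if $\exp(\R\eta)$ fixes $w$ pointwise, then it fixes the center of mass $y$ and the short geodesics from $y$ to $w(t)$. The function $\langle\Phi,\eta\rangle$ is constant along these geodesics, which gives (5).
\end{proof}

\subsection{A function whose critical points are r.p.o.'s}
Let $\cF$ be the finite set of isotropy algebras $\ft_y$, $y\in Y_0$, and let $\delta$ and $\rho$ be given by Lemma~\ref{retract}. Note that $\rho(\ft)\subset\ft$ by equivariance. Fix a smooth map $\rho_1:\R\to(-\delta_0,\delta_0)$ equal to the identity near $0$. Fix also a smooth convex function $b$ that vanishes exactly on $(-\infty,0]$ and has $b'(s)\to\infty$ as $s\to\infty$.

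Let $(e,\nu)=(h,\Phi)(y_0)\in\cC$, and let $\cO=G\cdot\nu$ be the coadjoint orbit. For $R>1$ define a $G\times S^1$-invariant function on $Y_0\times\cO\times\fg\times\R$ by
\begin{multline*}
F(y,p,\xi,\sigma)=\langle\Phi(y)-p,\xi\rangle+\sigma\,(j(y)-e)+f\big(y,\rho(\xi),\rho_1(\sigma)\big)\\
-b(|\xi|-R)-b(|\sigma|-R).
\end{multline*}
The number $R$ will depend on $\nu$. The required closeness of $h$ to $h_0$ will depend on neither $R$ nor $(e,\nu)$.

\begin{proposition}\label{crit}
Let $R$ be sufficiently large, and let $(y,p,\xi,\sigma)$ be a critical point of $F$ with $|F|\leq2$. Then $\sigma=o(1)$, and $w=w(y,\rho(\xi),\sigma)$ is a trajectory of the Hamiltonian $\cH_t$ with parameters $(\rho(\xi),\sigma)$. We have $\Phi(w(t))\equiv p$. The point $w(0)$ lies on an r.p.o.\ of $h$ of energy $e$ contained in $Y_1$. The critical value is
\begin{equation}\label{value}
F=\int_{D_w}\omega+\int_0^1r(\psi_tw(t))\,dt=o(1).
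\end{equation}
\end{proposition}

\begin{proof}
Write $\xi'=\rho(\xi)$. Evaluate the equation $d_yF=0$ on $W$. By \eqref{W}, we get $|\sigma|\leq|d_yf(W)|=o(1)$. Thus near the critical point $\rho_1(\sigma)=\sigma$ and $b(|\sigma|-R)=0$.

The equation $d_pF=0$ says that $[\xi,p]=0$. After conjugation, we may assume that $\xi,p\in\ft$. The function $\sigma j+f(\cdot,\xi',\sigma)$ is then $T$-invariant and has $C^2$-norm $o(1)$. Put $\fa=\ft_y$. By Lemma~\ref{mult}, $\dist(\xi,\fa)<\delta$, and so $\xi-\xi'\in\fa$ by \eqref{rho}. Hence $\langle\Phi,\xi-\xi'\rangle$ is critical at $y$, and
\begin{equation}\label{dy}
d_yS(y,\xi',\sigma)=0 .
\end{equation}

Let $\alpha=\partial_\xi f(y,\xi',\sigma)$. The torus $\exp\fa$ fixes $y$ and $\xi'$, so it fixes $w$. By parts (3) and (5) of Proposition~\ref{LS}, $\alpha$ annihilates $\fa$. We claim that
\[
\alpha\circ d\rho_\xi=\alpha .
\]
Both sides are invariant under $\exp\fa$, so it is enough to compare them on the centralizer of $\fa$ in $\fg$. There $d\rho_\xi-\mathrm{id}$ takes values in $\fa$ by \eqref{rho}, and the claim follows. The equation $\partial_\xi F=0$ therefore reads
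\begin{equation}\label{dxi}
\Phi(y)-p+\alpha=b'(|\xi|-R)\,\xi/|\xi| ,
\end{equation}
where the right side is zero if $|\xi|\leq R$.

We now rule out $|\xi|>R$. The left side of \eqref{dxi} is bounded independently of $R$, and hence so is $b(|\xi|-R)$. Let $\pi$ be the orthogonal projection to $\fa$. If $|\xi|>R$, then $|\pi\xi|\geq R-\delta>0$, and \eqref{dxi} shows that $\pi(\Phi(y)-p)$ is a positive multiple of $\pi\xi$.

The vector $\pi(\Phi(y)-p)$ belongs to a finite set that depends only on $\nu$. Indeed, $\cF$ and $\cO\cap\ft$ are finite, and $\pi\circ\Phi$ is locally constant on the fixed point set of $\exp\fa$, of which finitely many components meet $Y_0$. Let $c(\nu)>0$ be a lower bound for the norms of the nonzero vectors in this finite set. Since $|\xi-\pi\xi|<\delta$, we obtain
\[
F\geq c(\nu)(R-\delta)-C ,
\]
with $C$ independent of $R$. For large $R$ this contradicts $F\leq2$.

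So $|\xi|\leq R$. Equation \eqref{dxi} and the equation $\partial_\sigma F=0$ become
\[
\partial_\xi S(y,\xi',\sigma)=p,\qquad\partial_\sigma S(y,\xi',\sigma)=e .
\]
By \eqref{dy}, the loop $w$ is a trajectory of $\cH_t$, and \eqref{gamma} holds with $\xi'$ in place of $\xi$. The loop $\Phi(w(t))=\Ad(\exp t\xi')\Phi(z)$ is constant by (i), and $\tilde h$ is constant along $\gamma$. By part (3) of Proposition~\ref{LS}, these constants are $p$ and $e$.

The trajectory of $\tilde h$ through $z$ lies in $G\cdot\gamma(S^1)\subset Y_0$. By \eqref{c0} it lies in $Y_1$, so it is a trajectory of $h$. It is not a relative equilibrium, by \eqref{W}. Hence it is an r.p.o.

Finally, $\Phi(y)-p=-\alpha$ annihilates $\xi-\xi'\in\fa$. Therefore $F=A(w)-\langle p,\xi'\rangle-\sigma e$. Substituting $\Phi(w)=p$ and $j(\gamma)+r(\gamma)/\tau=e$ gives \eqref{value}.
\end{proof}

\subsection{No orbit is counted twice}

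\begin{lemma}\label{distinct}
Suppose that two critical points as in Proposition~\ref{crit} give r.p.o.'s with the same image in $Y/G$. Then their loops $w_1,w_2$ lie in one $G\times S^1$-orbit, and their critical values are equal.
\end{lemma}

\begin{proof}
Acting by $G\times S^1$, we may assume that $w_1(0)=w_2(0)=z$. Let $(\xi_i',\sigma_i)$ be the parameters of $w_i$. By \eqref{gamma},
\[
\varphi^{\tau+\sigma_i}(z)=\exp(-\xi_i')\cdot z,\qquad i=1,2 .
\]
Hence $\varphi^{\sigma_1-\sigma_2}(z)\in G\cdot z$. Since $\sigma_1-\sigma_2=o(1)$, \eqref{t0} gives $\sigma_1=\sigma_2$. So $\exp(-\xi_1')\cdot z=\exp(-\xi_2')\cdot z$.

The flow $\varphi^t$ preserves stabilizers, so both elements $\exp(-\xi_i')$ normalize $G_z$. By (ii), $\exp(t\xi_1')\cdot z=\exp(t\xi_2')\cdot z$ for all $t$. Now \eqref{gamma} shows that $w_1=w_2$. The values agree by \eqref{value}.
\end{proof}

\subsection{The count}
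Let $H=G_{y_0}$ and $n=n(y_0)$. By \eqref{c0}, $y_0\in Y_1$. Since $j(y_0)-e=o(1)$, following the flow of $W$ for a short time moves $y_0$ to a point $y_1\in Y_0$ with $j(y_1)=e$. This point has momentum $\nu$ and stabilizer $H$, and $n(y_1)=n$.

Equip $Y\times\cO$ with the symplectic form $\Omega$ for which the moment map of $G$ is $\Phi(y)-p$. Let $P$ be the connected component of $(Y\times\cO)^H$ through $m_1=(y_1,\nu)$, and put $P_0=P\cap(Y_0\times\cO)$. Let $L$ be the product of $S^1$ and the identity component of the centralizer of $H$ in $G$. We identify $\fl$ with $\fg^H\oplus\R$ in such a way that $L$ acts on the symplectic manifold $P$ with moment map
\[
\Psi(y,p)=(\Phi(y)-p,\ j(y)-e).
\]
Let $\varpi=[\Omega+\Psi]\in H^2_L(P)$. We use the same letter for its pull-backs.

\begin{lemma}\label{nonzero}
For $0<\epsilon<c_0$, the class $\varpi^{n-1}$ is nonzero on $U_\epsilon=P_0\cap\{|\Psi|<\epsilon\}$.
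\end{lemma}

\begin{proof}
By \eqref{c0}, $U_\epsilon$ is open in $P$, and $\Psi$ maps it properly to the ball of radius $\epsilon$. Let $2N=\dim P$, and let $k$ be the dimension of the orbit of $m_1$ under the centralizer of $H$.

All points of $P$ near $m_1$ have $G$-stabilizer $H$. So near $m_1$ the map $\Phi(y)-p$ has constant rank $k$ on $P$, and its zero set is a submanifold of codimension $k$. The quotient of this submanifold by the centralizer is a local model for the stratum of $Y\red_\nu G$ through $[y_1]$; see \cite{SL}. Thus $n=N-k$.

The field $(W,0)$ is tangent to this submanifold, and $dj(W)\neq0$. Hence $\Psi\inv(0)$ is a submanifold of codimension $k+1$ near $m_1$, and Lemma~\ref{power} applies.
\end{proof}

Restrict $F$ to $X=P_0\times\fl$. Since $F$ is $H$-invariant, a critical point of the restriction is a critical point of $F$. Let $\cK$ be the set of such critical points with $|F|\leq2$. The loop of a point of $\cK$ is fixed by $H$ and has momentum in $\cO$. A translate of the resulting r.p.o.\ therefore lies in the level of $y_0$, and its stabilizer contains a conjugate of $H$.

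If $\cK$ gives infinitely many distinct r.p.o.'s, we are done. Assume that it gives finitely many. By Lemma~\ref{distinct}, the set $F(\cK)$ is then finite, and it suffices to show that it has at least $n$ elements. By \eqref{value}, $F(\cK)\subset(-1,1)$.

\begin{lemma}\label{zero}
The class $\varpi$ vanishes on an invariant neighborhood of $\cK$.
\end{lemma}

\begin{proof}
By the continuity of Alexander--Spanier cohomology, it is enough to show that $\varpi$ vanishes on the compact set $\cK$. The map that sends a point of $\cK$ to its loop $w$ is continuous and $L$-equivariant. By Lemma~\ref{distinct}, its image lies in the $H$-fixed part of finitely many $G\times S^1$-orbits. The $L$-orbits are open in the $H$-fixed part of such an orbit, as one sees by comparing tangent spaces. So the image is a finite disjoint union of $L$-orbits.

The projection $\cK\to P$ factors through this image, because $y$ is the center of mass of $w$ and $p=\Phi(w)$. On an orbit $L\cdot w$, the pull-back of $\varpi$ is the element $\Psi(y,p)|_{\fl_w}$ of $H^2_L(L/L_w)\subset\fl_w^*$.

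Now $\fl_w$ fixes $y$, and $y$ is not a relative equilibrium of $j$. Hence $\fl_w\subset\fg$, and any $\eta\in\fl_w$ fixes $w$ pointwise. By part (5) of Proposition~\ref{LS}, $\langle\Phi(y)-p,\eta\rangle=0$. So the pull-back is zero.
\end{proof}

It remains to run the Lusternik--Schnirelmann argument. Put $X_c=\{F\leq c\}\subset X$. The function $F$ tends to $-\infty$ as $|(\xi,\sigma)|\to\infty$, so the set $\{|F|\leq2\}\subset X$ is compact.

Choose an invariant function $\kappa_1\geq0$, supported in the interior of $Y_0$ and positive on $\supp\kappa$. On $X$ consider the $L$-invariant vector field
\[
-\big(\kappa_1(y)\,\nabla_{(y,p)}F,\ \nabla_{(\xi,\sigma)}F\big).
\]
Its flow preserves $X$, and $F$ decreases strictly along it away from its zeros. Where $\kappa_1(y)=0$, we have $f=0$ and $|\Psi|\geq c_0$. There $F$ is concave in $(\xi,\sigma)$, with maximum at least $c_0R$. We take $R>2/c_0$. Then the zeros of the vector field in $\{|F|\leq2\}$ are exactly the points of $\cK$, and the usual deformation lemma holds in this range.

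On the zero section of the oriented $L$-vector bundle $X\to P_0$ we have $F=o(1)$. So the Thom class of this bundle defines a class $\theta\in H_L^*(X,X_{-1})$. For $-1\leq c\leq1$ set
\[
\ind(c)=\inf\{k\geq0\mid\varpi^k\theta\text{ restricts to zero in }H_L^*(X_c,X_{-1})\}.
\]
Clearly $\ind(-1)=0$.

Next we show that $\ind(1)\geq n$. We have
\[
F\leq|\Psi|\,|(\xi,\sigma)|-b(|\xi|-R)-b(|\sigma|-R)+o(1).
\]
Hence $U_\epsilon\times\fl\subset X_1$ when $\epsilon$ is small. Also $U_\epsilon\times\{|(\xi,\sigma)|\geq R'\}\subset X_{-1}$ when $R'$ is large. By Lemma~\ref{nonzero} and the Thom isomorphism, $\varpi^{n-1}\theta$ is nonzero on this pair of subsets. Thus $\ind(1)\geq n$.

The function $\ind$ is constant on intervals that contain no point of $F(\cK)$. Let $c\in F(\cK)$, and let $\mathcal N$ be a closed invariant neighborhood of $\cK$ on which $\varpi=0$. For small $\epsilon>0$, the flow deforms $X_{c+\epsilon}$ equivariantly into $X_{c-\epsilon}\cup\mathcal N$, and it preserves $X_{-1}$. If $\varpi^k\theta$ vanishes on $(X_{c-\epsilon},X_{-1})$, then the cup product $\varpi\cdot\varpi^k\theta$ vanishes on $(X_{c-\epsilon}\cup\mathcal N,X_{-1})$. Therefore
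\[
\ind(c+\epsilon)\leq\ind(c-\epsilon)+1 .
\]
It follows that $F(\cK)$ has at least $n$ elements. This proves Theorem~\ref{pert}, and with it Theorems~\ref{main} and~\ref{nearby}. \qed

\section{Sharpness: four examples}

\begin{example}[The bound is attained]\label{ex-sharp}
Let the circle act on $\C^{n+1}$ with weights $(-1,1,\dots,1)$. Let $h=\frac12\sum_{k=0}^na_k|z_k|^2$, where all $a_k>0$ and the numbers $a_0+a_k$, $k\geq1$, are pairwise incommensurable. The origin is fixed by the whole group and is a stratum of the zero quotient by itself. The invariants $z_0z_k$ map this quotient homeomorphically onto $\C^n$. The reduced flow rotates the $k$th coordinate with frequency $a_0+a_k$. So each positive energy level carries exactly $n$ r.p.o.'s of zero momentum.
\end{example}

\begin{example}[Zero angular momentum]
Let $\operatorname{SO}(3)$ act diagonally on $T^*\R^{3k}$, $k\geq2$, and let $h$ be an invariant Hamiltonian with a positive definite critical point at the origin. The zero quotient has three strata. They are the origin, the collinear states (of dimension $2k$), and an open stratum of dimension $6k-6$. The closed stratum of the symplectic link is $\C P^{k-1}$. The argument of \cite{GL} gives two r.p.o.'s on each small energy level, and the bound stated in \cite{Le} is $k$. Theorem~\ref{main} gives $3k-3$.
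\end{example}

\begin{example}[An indefinite Hessian]\label{ex-weak}
Let $\operatorname{SU}(2)$ act on $V=(\C^2)^k$, $k\geq2$, and let
\[
q=-|v_1|^2+2\sum_{a\geq2}|v_a|^2 .
\]
On the zero level of the moment map, $\sum v_av_a^*$ is a scalar matrix. Hence $|v_1|^2\leq\sum_{a\geq2}|v_a|^2$ there, and \eqref{min} holds. No form $q-\langle\Phi_V,\xi\rangle$ is positive definite, since its average over the group is $q$. So \cite{GL} does not apply to invariant Hamiltonians with quadratic part $q$, while Theorem~\ref{main} gives $2k-3$ r.p.o.'s.
\end{example}

\begin{example}[Failure on the walls]\label{ex-wall}
By \cite{Gi}, there is a smooth closed hypersurface in $\R^6$ with no closed characteristics. Rescale it into a Darboux ball of $\C P^3$, and write it as the regular zero level of a smooth function $k:\C P^3\to\R$. Let the circle act on $\C^4$ with moment map $\Phi=|z|^2/2$, and put
\[
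h(z)=\Phi(z)+e^{-1/\Phi(z)}\,k([z]),\qquad h(0)=0 .
\]
This is a smooth invariant function with positive definite Hessian at $0$. Here $h_0=\Phi$ and $\cD=\{E=\nu\geq0\}$. For every $\nu>0$, the level $\{h=\nu,\ \Phi=\nu\}$ is nonempty and reduces to the chosen hypersurface. It therefore contains no r.p.o.'s and no relative equilibria.
\end{example}

\begin{remark}
The compactness of $G_\mu$ is used only for momenta different from $\mu$, and we do not know what should replace it there. Nor have we treated the singular analogue of Moser's theorem \cite{Ms}, in which definiteness is required only on a resonant subspace.
\end{remark}

\end{document}
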